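\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ep}[1]{\ensuremath{(\mathrm{EP})_{#1}}}
\newcommand{\hyp}[1]{\ensuremath{(\mathbf{#1})}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\begin{document}

\title[Thresholds for ergodic non-local H-J equations]{Growth thresholds and
critical constants for ergodic non-local Hamilton-Jacobi equations}
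\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the ergodic problem $\lambda-\cL[u]+|Du|^m=f$ in $\R^N$ for all
$m>1$, where $\cL[u]=J\ast u-u$ and $J$ has compact support. We prove that it
is solvable for every continuous $f$ and every $\lambda$. If $f$ is coercive,
the constants admitting a solution bounded from below form either the empty
set or a half-line $[\lambda_*,\infty)$, and at $\lambda_*$ this solution is
unique up to an additive constant, with no growth condition. Under mild
conditions on the local oscillation of $f$, we find for each kernel the exact
growth of $f$ which separates the two cases, and the optimal growth class in
which the ergodic constant is unique. The threshold is $\exp(O(m^{|x|}))$ if
and only if $J$ satisfies a log-log integrability condition.
\end{abstract}

\maketitle

\section{Introduction}

For the viscous equation
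$$\lambda-\Delta u+|Du|^m=f\quad\text{in }\R^N,$$
with $f$ coercive, the ergodic problem is well understood. There is a finite
largest $\lambda$ for which solutions exist, only this constant carries a
solution bounded from below, and that solution is unique up to a constant. This
holds for any locally Lipschitz coercive $f$ if $m\geq2$, and under additional
conditions if $1<m<2$, see \cite{Ichihara,BM,ABC}. Here we are concerned with
the non-local counterpart
\begin{equation}\tag*{\ep{}}
 \lambda-\cL[u]+|Du|^m=f\quad\text{in }\R^N,\qquad \cL[u]:=J\ast u-u,
\end{equation}
where $J$ is a probability density supported in the unit ball. We write
\ep{\lambda} if $\lambda$ is prescribed.

This problem was introduced by Br\"andle and Chasseigne \cite{BC}. They assume
$m>2$ and work in the class $\bar\cE$ of functions such that
$u\leq C|x|f^{1/m}$ at infinity. Under eight hypotheses \hyp{H0}--\hyp{H7} on
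$f$, they recover the local picture inside $\bar\cE$. They also discovered an
obstruction with no local analogue: their existence theorem reaches
$f=\exp(m^{|x|})$, whereas for $f=\exp(b^{|x|})$, $b>m$, there is no radially
increasing $C^1$ supersolution. Their work leaves the following questions. Is
$m>2$ necessary? Does non-existence extend to general solutions, as they
expect? Is the supremum $\lambda_\sharp$ of all the admissible constants
finite? What remains of uniqueness outside $\bar\cE$? We answer the four of
them.

The closest later work we know is by Biswas and Topp \cite{BT}, who treat the
fractional Laplacian of order $2s>1$ with a coercive $f=O(|x|^\gamma)$,
$\gamma<m(2s-1)$. They define the critical constant by means of non-negative
supersolutions, as we do below, and prove uniqueness at that constant, as well
as a non-radial non-existence theorem. They leave open whether other constants
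may carry non-negative solutions. Their results do not apply to the present
operator, for which we show that \emph{every} larger constant does.

\subsection{The framework}

Our standing assumptions are:

\noindent$(i)$ $J(z)=j(|z|)$, where $j$ is continuous, nonincreasing, positive
on $[0,1)$ and zero on $[1,\infty)$, and $\int J=1$;

\noindent$(ii)$ $N\geq1$ and $m>1$;

\noindent$(iii)$ $f$ is continuous and, except in
Section~\ref{sect:existence}, coercive: $f(x)\to+\infty$ as $|x|\to\infty$.

\noindent\textsc{On the kernel ---} The way in which $J$ vanishes at the edge
of its support turns out to matter. We measure it by
$\omega(s):=\log\big(j(0)/j(s)\big)$, $0\leq s<1$, and define the growth scale
\begin{equation}\label{eq:G}
 G(r):=\inf\Big\{m^n+\sum_{k=1}^n m^{n-k}\omega(s_k):\ n\geq0,\
 s_k\in[0,1),\ \sum_{k=1}^n s_k\geq r\Big\}.
\end{equation}
One always has $m^r\leq G(r)\leq C_b\,b^r$ for $r\geq0$ and every $b>m$.
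Moreover, $G(r)=O(m^r)$ if and only if
\begin{equation}\label{eq:loglog}
 \int_0^1\log^+\log\frac{j(0)}{j(s)}\dd s<\infty,
\end{equation}
see Lemma~\ref{lem:G}. This condition has the form of the one in Levinson's
log-log theorem. It holds for the profiles $c(1-s^2)^k$ and
$c\exp(-1/(1-s^2))$, and fails for $c\exp(-\exp(1/(1-s^2)))$.

\noindent\textsc{On the exponent ---} In \cite{BC} the condition $m>2$ comes
from a vanishing viscosity approximation. We only use first-order
approximations, so that all $m>1$ are treated together.

\subsection{Main results}
With the convention $\inf\emptyset=+\infty$, let
$$\lambda_*:=\inf\big\{\lambda:\ \ep{\lambda}\text{ has a supersolution
bounded from below}\big\}.$$

\noindent\textsc{A. Unrestricted solvability ---} For every continuous $f$ and
every $\lambda\in\R$, problem \ep{\lambda} has a solution
(Theorem~\ref{thm:all}). Thus $\lambda_\sharp=+\infty$, and the non-existence
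expected in \cite[Section 2.3]{BC} fails for general solutions.

\noindent\textsc{B. The critical ergodic constant ---} For every coercive $f$,
problem \ep{\lambda} has a solution bounded from below if and only if
$\lambda\geq\lambda_*$ (Theorem~\ref{thm:halfline}). If $\lambda_*<\infty$,
such a solution $u_*$ of \ep{\lambda_*} is unique up to a constant, even among
supersolutions bounded from below (Theorem~\ref{thm:critical}). Normalize it by
$\min u_*=0$ and set
$$\cE_*:=\big\{u:\ u\leq C(1+u_*)\text{ for some }C>0\big\}.$$
Then \ep{\lambda} is solvable in $\cE_*$ if and only if
$\lambda\leq\lambda_*$, and at $\lambda_*$ the only solutions in $\cE_*$ are
$u_*+c$ (Theorem~\ref{thm:Estar}). So the whole local picture holds in $\cE_*$
as soon as $\lambda_*$ is finite.

\noindent\textsc{C. The exact threshold ---} If $\log f\leq AG(|x|)$ at
infinity, then $\lambda_*<\infty$. Conversely, if $\lambda_*<\infty$, such a
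bound holds for the infimum of $f$ on balls of any fixed radius
(Theorem~\ref{thm:threshold}). Hence, for instance if $f$ is radially
nondecreasing or $\log\log f$ is uniformly continuous at infinity,
$$\ep{}\text{ has a solution bounded from below}\iff\log f(x)=O\big(G(|x|)\big).$$
In particular, the non-existence expected in \cite{BC} is true for all
supersolutions bounded from below, with no symmetry or smoothness.

\noindent\textsc{D. The optimal uniqueness class ---} Assume that
$\sup_{B_1(x)}f\leq Cf(x)^m$ at infinity. Then any solution bounded from below
such that $u\leq f^{1/m}e^{o(G(|x|))}$ at infinity is $u_*+c$, with
$\lambda=\lambda_*$ (Theorem~\ref{thm:unique}). If $\log f=o(G)$, then $o(G)$
cannot be replaced by $\eps G$ for any $\eps>0$ (Theorem~\ref{thm:sharp}).

Items B--D contain the main theorem of \cite{BC}, see
Section~\ref{sect:revisited}. We also show there that the oscillation
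conditions in C and D cannot be dropped.

The main new tool is a weak Harnack inequality
(Proposition~\ref{prop:harnack}), which bounds a non-negative supersolution in
terms of its value at one point. It replaces the explicit barriers of \cite{BC}
as a source of compactness, and it produces the scale $G$. Item A relies on a
different idea, a nonlinear version of Malgrange's approximation scheme for
convolution equations \cite{Malgrange}.

\subsection{Organization of the paper}
Section~\ref{sect:pre} contains the estimates on supersolutions and the
threshold, and Section~\ref{sect:approx} the periodic approximations. Item A is
proved in Section~\ref{sect:existence}, item B in Sections~\ref{sect:critical}
and~\ref{sect:bounded}, and item D in Section~\ref{sect:uniqueness}. The
hypotheses are discussed in Section~\ref{sect:revisited}. The properties of $G$
and the comparison tools are gathered in the Appendix.

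\section{Preliminaries}\label{sect:pre}

\noindent\textsc{Basic notations ---} We write $B_r(x)$ for open balls,
$B_r=B_r(0)$, $\overline B_0=\{0\}$, and
$$\cH[u]:=-\cL[u]+|Du|^m,\qquad c_J:=j(0)|B_1|\geq1.$$
The symbols $O$ and $o$ refer to the behaviour at infinity.

\subsection{Definitions and hypotheses}

\begin{definition}
Let $u\in C(\R^N)$ and let $h$ be continuous. We write $\cH[u]\leq h$ in
$\Omega$ if $-\cL[u](x)+|D\varphi(x)|^m\leq h(x)$ whenever $\varphi$ is $C^1$
and $u-\varphi$ has a local maximum at $x\in\Omega$. The inequality
$\cH[u]\geq h$ is defined in the same way with local minima, and $\cH[u]=h$
means that both hold. By default, $\Omega=\R^N$. Subsolutions, supersolutions
and solutions of \ep{\lambda} correspond to $h=f-\lambda$.
\end{definition}

These are the usual viscosity inequalities for the eikonal equation
$|Du|^m=h+\cL[u]$, whose right-hand side is continuous. We shall therefore use
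freely two classical facts, see \cite[Chapter II]{BCD}. First, $\cH[u]\leq h$ in
an open set if and only if $u$ is locally Lipschitz there and the inequality
holds almost everywhere. Second, both inequalities are stable under locally
uniform convergence of $u$ and $h$ in $\R^N$; here the compact support of $J$
ensures that $\cL[u]$ converges.

The following two conditions are assumed only where explicitly stated.

\noindent\hyp{F1} There are $\delta,C>0$ such that, for large $|x|$, $B_C(x)$
contains a ball $B$ of radius $\delta$ with $\log f(x)\leq C\inf_B\log f$.

\noindent\hyp{F2} There is $C>0$ such that $\sup_{B_1(x)}f\leq Cf(x)^m$ for
large $|x|$.

Condition \hyp{F1} holds if, outside some ball, $f$ is radial and
nondecreasing, or $\log\log f$ is uniformly continuous. Condition \hyp{F2}
holds for $\log(2+|x|)$, $|x|^\alpha$, $\exp(|x|^\alpha)$ and
$\exp(\alpha b^{|x|})$ with $\alpha>0$, $1<b\leq m$, and for any function
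comparable to one of these.

For $\ell\geq1$ we define $G_\ell$ as in \eqref{eq:G}, with the first term
$m^n$ replaced by $\ell m^n$. Since $\omega$ is nondecreasing, for $r\geq0$ the
infimum may be restricted to $\sum s_k=r$.

\subsection{Supersolutions}

\begin{lemma}\label{lem:super}
If $f(x)\leq\exp(AG(|x|))$ in $\R^N$ for some $A>0$, then $\lambda_*<\infty$.
\end{lemma}

\begin{proof}
Fix an integer $k\geq0$ with $m^{k+1}\geq A$ and let
$\tilde G(r):=\int_k^{k+1}G(r+\tau)\dd\tau$. By Lemma~\ref{lem:G}, $\tilde G$ is
continuous and nondecreasing on $[0,\infty)$, $m\tilde G\geq AG$, and
$\tilde G(r+s)\leq m\tilde G(r)+\omega(s)$. Set
$\Psi(x):=\int_0^{|x|}e^{\tilde G(r)}\dd r$. For $|z|<1$,
$$J(z)\big(\Psi(x+z)-\Psi(x)\big)\leq J(z)e^{\tilde G(|x|+|z|)}
\leq j(0)e^{m\tilde G(|x|)}.$$
So, if $t>0$ and $t^m-c_Jt\geq1$, we have
$\cH[t\Psi]\geq e^{m\tilde G(|x|)}\geq f$ for $x\neq0$. For
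$\lambda=|f(0)|+t\cL[\Psi](0)\geq0$, the inequality $\lambda+\cH[t\Psi]\geq f$
also holds at the origin, whatever the test function.
\end{proof}

We now show that no non-negative supersolution grows much faster than these.
Until the end of this subsection we assume that, for a constant $K\geq0$,
\begin{equation}\label{eq:supersol}
 u\geq0,\qquad\cH[u]\geq h,\qquad h\geq-K\qquad\text{in }\R^N.
\end{equation}

\begin{lemma}\label{lem:step}
Let $x\in\R^N$, $0<\eta\leq1$ and $M=1+K+u(x)$. There is $y\in B_\eta(x)$ such
that
$$h(y)+K+J\ast u(y)\leq(3M/\eta)^m.$$
In particular, every supersolution of \ep{} which is bounded from below is
coercive.
\end{lemma}

\begin{proof}
Let $y$ minimize $u+M\eta^{-2}|\cdot-x|^2$ in $\R^N$. Comparing with the value
at $x$ gives $u(y)\leq u(x)$ and $|y-x|<\eta$. The viscosity inequality at $y$
yields
$$h(y)+K+J\ast u(y)\leq K+u(y)+(2M/\eta)^m\leq(3M/\eta)^m.$$
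Taking $\eta=1$, we see that each sublevel set of $u$ lies within distance $1$
of a sublevel set of $h$. This proves the last assertion.
\end{proof}

\begin{proposition}[Weak Harnack inequality]\label{prop:harnack}
For $0<\delta\leq1$ there is $C_\delta\geq1$, depending only on $N,m,\delta$,
such that for all $x_0,x\in\R^N$, with $\ell:=C_\delta+\log(1+K+u(x_0))$,
\begin{equation}\label{eq:harnack1}
 \inf_{B_\delta(x)}\big(h+K+J\ast u\big)\leq\exp\big(mG_\ell(|x-x_0|)\big).
\end{equation}
Moreover, if $\ell$ corresponds to $\delta=1/4$, then
\begin{equation}\label{eq:harnack2}
 J\ast u(x)\leq C(N,J)\exp\big(mG_\ell(|x-x_0|+1)\big).
\end{equation}
\end{proposition}

\begin{proof}
Write $M(\xi):=1+K+u(\xi)$ and $C_1:=1+3^m$. We claim that for any
$\xi\in\R^N$, $|e|=1$, $s\in[0,1)$ and $\eta\in(0,1]$, there is $\xi'$ with
\begin{equation}\label{eq:onestep}
 |\xi'-\xi-se|\leq3\eta,\qquad M(\xi')\leq C_1\eta^{-N-m}e^{\omega(s)}M(\xi)^m.
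\end{equation}
If $s<\eta$, take $\xi'=\xi$. Otherwise let $y\in B_\eta(\xi)$ be given by
Lemma~\ref{lem:step}. The ball $B:=B_\eta(y+(s-\eta)e)$ is contained in
$B_s(y)$, so that
$$\big(3M(\xi)/\eta\big)^m\geq J\ast u(y)\geq
c_J\eta^Ne^{-\omega(s)}\min_{\overline B}u,$$
and a minimum point $\xi'$ of $u$ in $\overline B$ satisfies
\eqref{eq:onestep}.

Now write $x=x_0+re$ with $r\geq0$, $|e|=1$, and let $s_1+\dots+s_n=r$ with
$s_k\in[0,1)$. Starting from $x_0$, we apply \eqref{eq:onestep} $n$ times, with
$s=s_k$ and $\eta=\eta_k:=2^{-k-2}\delta$ at step $k$. We arrive at a point
$x_n$ such that $|x_n-x|\leq3\delta/4$ and
$$\log M(x_n)\leq m^n\big(\log M(x_0)+C_2\big)+\sum_{k=1}^nm^{n-k}\omega(s_k),$$
where $C_2:=\sum_{k\geq1}m^{-k}\log(C_1\eta_k^{-N-m})<\infty$. By
Lemma~\ref{lem:step} at $x_n$ with $\eta=\delta/4$, the left-hand side of
\eqref{eq:harnack1} is at most $(12M(x_n)/\delta)^m$. Taking the infimum over
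$n$ and $(s_k)$, we get \eqref{eq:harnack1} with
$C_\delta=C_2+\log(12/\delta)$.

Finally, $J\ast u\geq j(1/2)\int_{B_{1/4}(x')}u$ throughout $B_{1/4}(x')$, so
\eqref{eq:harnack1} bounds this integral for any $x'$. Estimate
\eqref{eq:harnack2} follows by covering $B_1(x)$ with $C(N)$ such balls
centered in $B_1(x)$.
\end{proof}

\subsection{Non-existence results and the threshold}

\begin{theorem}\label{thm:threshold}
$(i)$ If $\log f(x)=O(G(|x|))$, then $\lambda_*<\infty$.

\noindent$(ii)$ If $\lambda_*<\infty$, then for every $\delta>0$ there is $A$
such that $\inf_{B_\delta(x)}f\leq\exp(AG(|x|))$ for all $x\in\R^N$.

\noindent$(iii)$ Under \hyp{F1}, $\lambda_*<\infty$ if and only if
$\log f(x)=O(G(|x|))$.
\end{theorem}

\begin{proof}
Part $(i)$ is Lemma~\ref{lem:super}. For $(ii)$, we may assume $\delta\leq1$.
Take a supersolution $u\geq0$ of some \ep{\lambda}, apply \eqref{eq:harnack1}
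with $h=f-\lambda$ and $x_0=0$, and use $G_\ell\leq\ell G$. Part $(iii)$
follows from $(i)$ and $(ii)$, since $G(r+C)=O(G(r))$ by Lemma~\ref{lem:G}.
\end{proof}

Together with Lemma~\ref{lem:G}$(iv)$--$(v)$, this gives:

\begin{corollary}
If $f(x)\geq c\exp(b^{|x|})$ for large $|x|$, with $c>0$ and $b>m$, then \ep{}
has no supersolution bounded from below. If \eqref{eq:loglog} holds, the same
is true as soon as $m^{-|x|}\log f(x)\to\infty$. If \eqref{eq:loglog} fails,
then $f(x)=\exp\int_0^1G(|x|+\tau)\dd\tau$ satisfies both
$m^{-|x|}\log f(x)\to\infty$ and $\lambda_*<\infty$.
\end{corollary}

\section{Approximate periodic problems}\label{sect:approx}

We say that a function is $n$-periodic if it is invariant under $n\Z^N$. The
periodic problem is solved by the vanishing discount method of \cite{LPV}; see
\cite{DI} for non-local equations. We include the short argument.

\begin{lemma}\label{lem:periodic}
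For each continuous $n$-periodic $g$ there is a unique constant $\Lambda(g)$
such that $\cH[u]=g-\Lambda(g)$ has an $n$-periodic solution. It lies between
the minimum and the mean value of $g$, and
$\Lambda(g)-\Lambda(g')\leq\max(g-g')$.
\end{lemma}

\begin{proof}
For $\sigma>0$, Lemma~\ref{lem:perron} gives a periodic solution of
$\sigma v_\sigma+\cH[v_\sigma]=g$ with $|\sigma v_\sigma|\leq\|g\|_\infty$. The
number $X=\|Dv_\sigma\|_\infty$ satisfies $X^m\leq2\|g\|_\infty+X$, so it is
bounded independently of $\sigma$. Along a sequence $\sigma\to0$, the pair
$(\sigma v_\sigma(0),v_\sigma-v_\sigma(0))$ converges to a periodic solution
$(\Lambda,u)$.

Let $(\Lambda',u')$ be a periodic solution for $g'$. Theorem~\ref{thm:max}, at
a maximum of $u-u'$, gives $\Lambda-\Lambda'\leq\max(g-g')$. This implies
uniqueness and, by comparison with constants, $\Lambda(g)\geq\min g$. The upper
bound follows by integrating $\Lambda-\cL[u]\leq g$ over a period cell.
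\end{proof}

For integers $n\geq4$ we set
$$f_n(x):=\min_{k\in\Z^N}f(x+nk),\qquad
\chi_n(x):=\Big(1-\dist\big(x,\tfrac n2e_1+n\Z^N\big)\Big)^+.$$
As $f$ is coercive, $f_n$ is continuous and $\min f\leq f_n\leq f$. On any
given ball, $f_n=f$ and $\chi_n=0$ for large $n$. The next lemma says that the
bump $\chi_n$, although it is invisible in the limit, can move the ergodic
constant to any value.

\begin{lemma}\label{lem:tune}
For each $n$, the map $t\mapsto\Lambda(f_n+t\chi_n)$ is continuous,
nondecreasing and onto $\R$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:periodic}, the map is continuous and nondecreasing, and it
tends to $-\infty$ as $t\to-\infty$. Suppose that it is bounded above by $L$.
For $t\geq0$, normalize a periodic solution $u_t$ by $\min u_t=0$; it vanishes
at some $x_0\in[0,n]^N$. It satisfies \eqref{eq:supersol} with
$h=f_n+t\chi_n-L$ and $K=L-\min f\geq0$. Since $h+K\geq t/2$ on
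$B_{1/2}(\frac n2e_1)$, estimate \eqref{eq:harnack1} bounds $t/2$ by a constant
independent of $t$, which is absurd.
\end{proof}

\begin{lemma}\label{lem:compact}
Let $\lambda_n\to\lambda$ in $\R$, and let $g_n\geq\min f$ be continuous
functions converging locally uniformly to $f$. Suppose that $u_n\geq0$ solves
$\cH[u_n]=g_n-\lambda_n$ and that $u_n(x_n)=0$ for a bounded sequence $(x_n)$.
Then a subsequence of $(u_n)$ converges locally uniformly to a solution $u$ of
\ep{\lambda} with $\min u=0$.
\end{lemma}

\begin{proof}
By \eqref{eq:harnack2} with $x_0=x_n$, the functions $J\ast u_n$ are locally
uniformly bounded. Since $|Du_n|^m\leq g_n-\lambda_n+J\ast u_n$, we conclude by
Ascoli's theorem and stability.
\end{proof}

\begin{remark}\label{rem:zeros}
If $\min u_n=0$, a constant test function shows that $g_n\leq\lambda_n$ at
every zero of $u_n$. Hence a bounded sequence of zeros exists if $g_n=f$. It
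also exists if $g_n\geq f_n$ and $u_n$ is $n$-periodic, because each zero then
has a translate by $n\Z^N$ in $\{f\leq\lambda_n\}$.
\end{remark}

\section{Existence results for \ep{}}\label{sect:existence}

In this section $f$ is an arbitrary continuous function.

\begin{theorem}\label{thm:all}
For every $f\in C(\R^N)$ and $\lambda\in\R$, problem \ep{\lambda} has a locally
Lipschitz solution.
\end{theorem}

As in the linear theory \cite{Malgrange}, we solve the equation on larger and
larger balls. The values of $u$ outside a ball are used as a control, which
almost cancels the error inside. Convexity then allows us to remove what is
left.

\begin{lemma}\label{lem:runge}
Let $R\geq0$ and let $g\in C(\overline B_{R+1})$ vanish on $\overline B_R$. Then
$g$ is a uniform limit on $\overline B_{R+1}$ of functions $J\ast\varphi$ with
$\varphi\in C_c^\infty(\R^N\setminus\overline B_{R+1})$.
\end{lemma}

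\begin{proof}
Let $\mu\neq0$ be a signed measure on $\overline B_{R+1}$ which annihilates all
these functions. Since $J$ is even, $J\ast\mu=0$ outside $\overline B_{R+1}$.
The Titchmarsh--Lions theorem of supports \cite[Theorem 4.3.3]{Hormander}
states that, for compactly supported distributions, the convex hull of the
support of a convolution is the sum of the convex hulls of the supports. Hence
$\supp\mu+\overline B_1\subset\overline B_{R+1}$, that is,
$\supp\mu\subset\overline B_R$. So $\int g\dd\mu=0$, and the Hahn--Banach
theorem gives the result.
\end{proof}

\begin{lemma}\label{lem:extend}
Let $R\geq0$, $\eps>0$, and suppose that $\cH[u]=h$ in $\R^N$, where $h$ is
continuous and $h=f$ on $\overline B_R$. Then there are continuous functions
$\tilde u,\tilde h$ such that
$$\cH[\tilde u]=\tilde h\ \text{ in }\R^N,\qquad
\tilde h=f\ \text{ on }\overline B_{R+1/2},\qquad
|\tilde u-u|\leq\eps\ \text{ on }\overline B_{R+1}.$$
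\end{lemma}

\begin{proof}
$(i)$ \textsc{A strict subsolution --} Let $\phi(x)=\exp(Ae^{\beta x_1})$, where
$e^{\beta/2}=2m$ and $A>0$. With $c_0=\int_{\{z_1>1/2\}}J>0$ we have
$J\ast\phi\geq c_0\phi^{2m}$, hence
$$\cH[\phi]\leq\phi+(\beta\phi\log\phi)^m-c_0\phi^{2m}.$$
For large $A$ this gives $\cH[\phi]\leq h-1$ in $B_{R+1}$. After subtracting a
constant from $\phi$, we also have $\phi\leq u-1$ in $B_{R+2}$. Put
$w:=\max(u-\phi,1)$, and fix $t\in(0,1)$ such that $tw\leq\eps$ on
$\overline B_{R+1}$. Since $w=u-\phi$ in $B_{R+2}$, Lemma~\ref{lem:convex} gives
$$\cH[u-tw]\leq h-t,\qquad\cH[u+tw]\geq h+t\qquad\text{in }B_{R+1}.$$

\noindent$(ii)$ \textsc{Approximation --} By Lemma~\ref{lem:runge} there is
$\varphi\in C_c^\infty(\R^N\setminus\overline B_{R+1})$ with
$|h-f-J\ast\varphi|\leq t$ on $\overline B_{R+1}$. Let $\psi:=u+\varphi$ and
$u_\pm:=\psi\pm tw$. In $B_{R+1}$, adding $\varphi$ to a function changes $\cH$
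only by the term $-J\ast\varphi$. Therefore
\begin{equation}\label{eq:upm}
 \cH[u_-]\leq f\quad\text{and}\quad\cH[u_+]\geq f\qquad\text{in }B_{R+1}.
\end{equation}

\noindent$(iii)$ \textsc{Correction --} As $u_\pm$ are locally Lipschitz, there
is a continuous function $\kappa\geq0$ such that $\cH[u_-]\leq f+\kappa$ and
$\cH[u_+]\geq f-\kappa$ in $\R^N$. Choose a continuous $c\geq0$ with $c=0$ on
$\overline B_{R+1/2}$ and $c=\kappa/t$ outside $B_{R+1}$. Then $u_-$ is a
subsolution and $u_+$ is a supersolution of
$$c(x)(v-\psi)+\cH[v]=f\quad\text{in }\R^N.$$
Indeed, $c(u_\pm-\psi)=\pm ctw$, so this follows from \eqref{eq:upm} in
$B_{R+1}$ and from $ctw\geq\kappa$ elsewhere. Lemma~\ref{lem:perron} provides a
solution $\tilde u$ with $|\tilde u-\psi|\leq tw$. Since $\psi=u$ on
$\overline B_{R+1}$, the result holds with $\tilde h:=f-c(\tilde u-\psi)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
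Replacing $f$ by $f-\lambda$, we may assume $\lambda=0$. Choose $\alpha\in\R$
such that $u_0(x)=\alpha|x|^2$ satisfies $-\cL[u_0](0)=f(0)$. Then
$h_0:=\cH[u_0]$ is continuous and equals $f$ on $\overline B_0$. By
Lemma~\ref{lem:extend} and induction, we find $u_n,h_n$ with $\cH[u_n]=h_n$ in
$\R^N$, $h_n=f$ on $\overline B_{n/2}$, and $|u_{n+1}-u_n|\leq2^{-n}$ on
$\overline B_{n/2+1}$. The sequence $(u_n)$ converges locally uniformly, and its
limit solves $\cH[u]=f$.
\end{proof}

\section{The critical constant}\label{sect:critical}

Periodic approximations, and comparison after multiplying by a constant close
to $1$, have been used for the local equation, see for instance \cite{QR}. The
first result below is the analogue of the existence and uniqueness statement in
\cite[Theorem 1.1]{BT}, but it involves no barrier and no growth assumption.

\begin{theorem}\label{thm:critical}
Assume that $\lambda_*<\infty$. Then $\lambda_*\geq\min f$, and \ep{\lambda_*}
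has a solution $u_*$ with $\min u_*=0$. Every supersolution of \ep{\lambda_*}
which is bounded from below differs from $u_*$ by a constant.
\end{theorem}

\begin{proof}
$(i)$ \textsc{Existence --} Let $\lambda_n:=\Lambda(f_n)\geq\min f$, and let
$u_n$ be an associated periodic solution with $\min u_n=0$. If $v$ is a
supersolution of \ep{\lambda} bounded from below, it is coercive by
Lemma~\ref{lem:step}, so $u_n-v$ attains its maximum. At that point
$f-\lambda\leq f_n-\lambda_n$ by Theorem~\ref{thm:max}, whence
$\lambda_n\leq\lambda$. Thus $\lambda_n\leq\lambda_*$.

By Lemma~\ref{lem:compact} and Remark~\ref{rem:zeros}, a subsequence of
$(\lambda_n,u_n)$ converges to a solution $(\lambda',u_*)$ of \ep{} with
$\min u_*=0$ and $\lambda'\leq\lambda_*$. The definition of $\lambda_*$ forces
$\lambda'=\lambda_*$. We keep this subsequence from now on.

\noindent$(ii)$ \textsc{Uniqueness --} Let $v$ be a supersolution of
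\ep{\lambda_*} bounded from below. Set $\eps_n:=\lambda_*-\lambda_n+1/n>0$, and
let $y_n$ be a maximum point of $u_n/(1+\eps_n)-v$. Lemma~\ref{lem:convex},
applied to $u_n$ and $0$, and Theorem~\ref{thm:max} give
$$(1+\eps_n)\big(f(y_n)-\lambda_*\big)\leq f_n(y_n)-\lambda_n
\leq f(y_n)-\lambda_*+\eps_n.$$
So $f(y_n)\leq\lambda_*+1$, and $(y_n)$ is bounded. Since $\eps_n\to0$, the
function $u_*-v$ attains its global maximum at any cluster point of $(y_n)$. It
is therefore constant, by Theorem~\ref{thm:max}.
\end{proof}

\begin{theorem}\label{thm:Estar}
Assume that $\lambda_*<\infty$.

\noindent$(i)$ For every $\lambda\leq\lambda_*$, \ep{\lambda} has a solution
$u\leq2u_*$.

\noindent$(ii)$ If $u\in\cE_*$ is a subsolution of \ep{\lambda} with
$\lambda\geq\lambda_*$, then $\lambda=\lambda_*$ and $u-u_*$ is constant.
\end{theorem}

\begin{proof}
$(i)$ We may assume $\lambda<\lambda_*$, so that $\lambda<\Lambda(f_n)$ for
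large $n$. Lemma~\ref{lem:tune} gives $t_n<0$ and a periodic $v_n$ such that
$\cH[v_n]=f_n+t_n\chi_n-\lambda\leq f-\lambda$. Adding a constant, we assume
that $v_n-2u_*$ has maximum $0$, attained at $x_n$. By Lemma~\ref{lem:convex},
$\cH[2u_*]\geq2(f-\lambda_*)$. Theorem~\ref{thm:max} then gives
$f(x_n)\leq2\lambda_*-\lambda$, so $(x_n)$ is bounded.

Let $B_R$ contain all the $x_n$ and put $X_n:=\|Dv_n\|_{L^\infty(B_R)}$. We have
$v_n\leq2u_*$ in $\R^N$, and $v_n\geq-2RX_n$ in $B_R$ because $v_n(x_n)\geq0$.
The equation yields $X_n^m\leq C_R+2RX_n$, an implicit estimate of the kind
used in \cite{BC}. Thus $(v_n)$ is locally bounded in $W^{1,\infty}$, and a
subsequence converges to a solution $u\leq2u_*$ of \ep{\lambda}.

\noindent$(ii)$ Let $u\leq C(1+u_*)$ and $t=1/C$. Then $v:=(1+t)u_*-tu\geq-1$.
By Lemma~\ref{lem:convex}, $v$ is a supersolution for the constant
$\lambda_*-t(\lambda-\lambda_*)$. Hence $\lambda=\lambda_*$ by the definition of
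$\lambda_*$, and $v-u_*=t(u_*-u)$ is constant by Theorem~\ref{thm:critical}.
\end{proof}

\section{Bounded from below solutions}\label{sect:bounded}

In contrast with the local equation, boundedness from below does not determine
the ergodic constant. This is already the case for $f(x)=|x|^2$.

\begin{theorem}\label{thm:halfline}
Let $\lambda\in\R$. Problem \ep{\lambda} has a solution bounded from below if
and only if $\lambda\geq\lambda_*$. If $\lambda_*<\infty$, any such solutions
$u_\lambda$, normalized by $\min u_\lambda=0$, converge locally uniformly to
$u_*$ as $\lambda\downarrow\lambda_*$.
\end{theorem}

\begin{proof}
The condition is necessary by definition. If $\lambda\geq\lambda_*$, then
$\lambda\geq\Lambda(f_n)$, and Lemma~\ref{lem:tune} gives $t_n\geq0$ such that
$\Lambda(f_n+t_n\chi_n)=\lambda$. However large $t_n$ is, the function
$g_n:=f_n+t_n\chi_n$ equals $f$ on any given ball for large $n$.
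Lemma~\ref{lem:compact} and Remark~\ref{rem:zeros}, applied to the normalized
periodic solutions, yield a non-negative solution of \ep{\lambda}.

The same lemma with $g_n=f$ shows that $(u_\lambda)$ is relatively compact as
$\lambda\downarrow\lambda_*$. Every limit equals $u_*$, by
Theorem~\ref{thm:critical}.
\end{proof}

\section{Uniqueness}\label{sect:uniqueness}

We now determine how fast the solutions with $\lambda>\lambda_*$ have to grow.
Define
$$\gamma(u):=\limsup_{|x|\to\infty}
\frac{\log(1+u^+(x))-\frac1m\log f(x)}{G(|x|)},\qquad
\cE_G:=\{u:\gamma(u)\leq0\}.$$

Throughout this section we assume \hyp{F2}. Then $F:=1+f-\min f$ satisfies
$F(y)\leq C_0F(x)^m$ for all $|x-y|\leq1$. Fix $A\geq1$ with
$A^{m-1}\geq C_0^{1/m}$ and set $a:=AF^{1/m}\geq1$, so that
\begin{equation}\label{eq:a}
 a(y)\leq a(x)^m\quad\text{whenever }|x-y|\leq1.
\end{equation}
In particular $\log a(x)\leq m^{|x|+1}\log a(0)$, and $\lambda_*<\infty$ by
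Theorem~\ref{thm:threshold}. Let $d(x)$ be the infimum of
$\int_\Gamma a\dd s$ over the Lipschitz paths $\Gamma$ from $0$ to $x$.

The key step is a gradient bound of Phragm\'en--Lindel\"of type.

\begin{lemma}\label{lem:gradient}
There is $C=C(m,J)$ such that, if $v\in\cE_G$, $v\geq0$ and $\cH[v]\leq a^m$,
then $|Dv|\leq Ca$ almost everywhere.
\end{lemma}

\begin{proof}
The function $p:=(a^m+\cL[v])^{1/m}\geq0$ is continuous and $|Dv|\leq p$ almost
everywhere. For $|z|<1$ we thus have
$v(y+z)-v(y)\leq\max_{0\leq\tau\leq1}p(y+\tau z)$. As $J(z)\leq J(\tau z)$,
\begin{equation}\label{eq:Lp}
 \cL[v](y)\leq|B_1|\max_{|z|\leq1}J(z)p(y+z).
\end{equation}
Set
$$q:=\log\frac pa-\frac{\log(2c_J)}{m-1}\in[-\infty,\infty).$$
It suffices to prove that $q<1$ everywhere.

Suppose that $q(y)\geq1$. Then $p(y)^m\geq2a(y)^m$, so that
$p(y)^m\leq2\cL[v](y)$. By \eqref{eq:Lp}, there is $y'$ with $s:=|y'-y|<1$ and
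$p(y)^m\leq2c_Je^{-\omega(s)}p(y')$. Using \eqref{eq:a} we obtain
$$q(y')\geq mq(y)+\omega(s).$$
In particular $q(y')\geq1$ and we can iterate. This produces points
$y_0=y,y_1,\dots$ with $s_k:=|y_k-y_{k-1}|<1$ and
$$q(y_n)\geq m^n+\sum_{k=1}^nm^{n-k}\omega(s_k)\geq G(|y_n-y_0|).$$
Since $q(y_n)\to\infty$, we have $|y_n|\to\infty$. By Lemma~\ref{lem:G}$(ii)$,
it follows that $\limsup_{|x|\to\infty}q(x)/G(|x|)>0$.

On the other hand, for any $\eps>0$ we have $v(x)\leq a(x)e^{\eps G(|x|)}$ for
large $|x|$. Then \eqref{eq:a} gives, for large $|x|$,
$$p(x)^m\leq a(x)^m+J\ast v(x)\leq2a(x)^me^{\eps G(|x|+1)}.$$
Hence $\limsup q(x)/G(|x|)\leq0$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:unique}
Assume \hyp{F2}.

\noindent$(i)$ There is $C>0$ such that $C^{-1}d-C\leq u_*\leq Cd+C$ in $\R^N$.

\noindent$(ii)$ If $u\in\cE_G$ is a subsolution of \ep{\lambda} with
$\lambda\geq\lambda_*$, then $\lambda=\lambda_*$ and $u-u_*$ is constant. This
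applies in particular to every solution of \ep{} in $\cE_G$ which is bounded
from below.
\end{theorem}

\begin{proof}
$(i)$ The periodic functions $u_n\geq0$ in the proof of
Theorem~\ref{thm:critical} are bounded and satisfy
$\cH[u_n]\leq f-\min f\leq a^m$. Lemma~\ref{lem:gradient} gives
$u_n\leq u_n(0)+Cd$, and the upper bound follows in the limit.

For the lower bound, let $d_k:=\min(d,k)$. We have $|Dd_k|\leq a$ almost
everywhere, and $|\cL[d_k]|\leq a^m$ by \eqref{eq:a}. So
$\cH[cd_k]\leq(c+c^m)a^m\leq F/2$ for some $c>0$ independent of $k$. By
Theorem~\ref{thm:max}, the maximum of $cd_k-u_*$ is attained in the compact set
$\{f-\lambda_*\leq F/2\}$. It is thus bounded independently of $k$, and we let
$k\to\infty$.

\noindent$(ii)$ Considering separately the sets $\{u>0\}$ and $\{u\leq0\}$, we
see that $\cH[u^+]\leq(f-\lambda)^+\leq a^m$ almost everywhere. By
Lemma~\ref{lem:gradient}, $u\leq u^+(0)+Cd$. Hence $u\in\cE_*$ by $(i)$, and
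Theorem~\ref{thm:Estar} applies.
\end{proof}

\begin{theorem}\label{thm:sharp}
Assume \hyp{F2} and $\log f(x)=o(G(|x|))$. Then \ep{\lambda} is solvable in
$\cE_G$ if and only if $\lambda\leq\lambda_*$. If, for each
$\lambda>\lambda_*$, $u_\lambda$ is a solution of \ep{\lambda} bounded from
below, then
$$0<\gamma(u_\lambda)<\infty\qquad\text{and}\qquad
\lim_{\lambda\downarrow\lambda_*}\gamma(u_\lambda)=0.$$
\end{theorem}

\begin{proof}
Here $\gamma(u)=\limsup\log(1+u^+)/G$. As $d(x)\leq|x|\sup_{B_{|x|}}a$, we get
$\gamma(u_*)=0$ from Theorem~\ref{thm:unique}$(i)$, so $\cE_*\subset\cE_G$. The
first assertion and the inequality $\gamma(u_\lambda)>0$ now follow from
Theorems~\ref{thm:Estar} and~\ref{thm:unique}.

Normalize $\min u_\lambda=0$. By the equation and \eqref{eq:harnack2}, for
almost every $x$ and every $x_0$,
\begin{equation}\label{eq:grad}
 |Du_\lambda(x)|^m\leq f(x)-\lambda+C\exp\big(mG_\ell(|x-x_0|+1)\big),
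\end{equation}
where $\ell=C_{1/4}+\log(1+\lambda-\min f+u_\lambda(x_0))$. Taking $x_0=0$ and
using $G_\ell\leq\ell G$, we find $\gamma(u_\lambda)<\infty$.

Now fix an integer $i\geq2$. Since $\gamma(u_*)=0$ and $G(R)=O(G(R-i))$, there
is $R\geq i$ such that
$$C_{1/4}+\log\Big(2+\lambda_*-\min f+\max_{\partial B_R}u_*\Big)\leq G(R-i).$$
By Theorem~\ref{thm:halfline}, if $\lambda$ is close to $\lambda_*$, then
$\ell\leq G(R-i)$ for all $x_0\in\partial B_R$. For $|x|\geq R$ we choose
$x_0=Rx/|x|$, and Lemma~\ref{lem:G}$(ii)$--$(iii)$ gives
$$G_\ell(|x-x_0|+1)\leq G(|x|+2-i)\leq m^{2-i}G(|x|).$$
Inserting this in \eqref{eq:grad} and integrating, we obtain
$\gamma(u_\lambda)\leq m^{2-i}$. As $i$ is arbitrary, the proof is complete.
\end{proof}

\section{The hypotheses revisited}\label{sect:revisited}

Let us first compare our assumptions with those of \cite{BC}, where
$\Phi=|x|f^{1/m}$ and the inequalities below are required for large $|x|$.

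Hypothesis \hyp{H1} there reads $\sup_{B_1(x)}|D\Phi|\leq|D\Phi(x)|^m$. By
iteration it implies $\log f=O(m^{|x|})$, so
Theorem~\ref{thm:threshold}$(i)$ applies. Hypotheses \hyp{H5} and \hyp{H6}
state that $\sup_{|z|\leq1}\Phi(\theta(x+z))=o(f(x))$ and
$f(\theta x)\geq\theta f(x)$ for $\theta>1$ close to $1$. They give
$f(x+z)\leq\Phi(\theta(x+z))^m\leq f(x)^m$, hence \hyp{F2}. Note that \hyp{H5}
fails both for $|x|^\alpha$ with $\alpha\leq m/(m-1)$ and for $\exp(b^{|x|})$
with $b>1$.

Finally, \hyp{H2} reads $x\cdot Df\geq-f$, which means that $|x|f$ is
nondecreasing along rays. It implies
$d(x)\leq C+C\Phi(x)\int_0^1\tau^{-1/m}\dd\tau$. So under \hyp{F2} and \hyp{H2}
we have $\cE_*\subset\bar\cE\subset\cE_G$. By Theorems~\ref{thm:Estar}
and~\ref{thm:unique}, the critical constant of \cite{BC} equals $\lambda_*$, and
the existence and uniqueness results in $\bar\cE$ hold for all $m>1$.

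We close by showing that \hyp{F1} cannot be removed from
Theorem~\ref{thm:threshold}$(iii)$, nor \hyp{F2} from
Theorem~\ref{thm:unique}$(ii)$. The reason is that the non-local term hardly
sees very thin peaks of $f$.

\begin{proposition}
Let $N=1$.

\noindent$(i)$ For any sequence $(A_k)_{k\geq1}$ there is a coercive $f$ with
$\lambda_*<\infty$ and $\max_{[0,k/2]}f\geq A_k$ for all $k$.

\noindent$(ii)$ There are a coercive $f$ and $\lambda>\lambda_*$ such that
\ep{\lambda} has a positive subsolution $u$, where both $f$ and $u$ grow at most
exponentially.
\end{proposition}

\begin{proof}
All functions are even, and we describe them for $x\geq0$. Let $x_k=k/2$. For
$k\geq1$, let $0<\delta_k\leq1/(4k)$ and $I_k=(x_k-\delta_k,x_k)$. Take
continuous functions $0\leq\zeta_k\leq1$, vanishing outside $I_k$ and equal to
$1$ on its middle third, and set
$$f(x):=\sqrt x+\frac12\sum_{k\geq1}\delta_k^{-2m}\zeta_k(x).$$
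We claim that $\lambda_*\leq L$ for some $L\geq0$ independent of $(\delta_k)$.
This proves $(i)$.

Let $v_0(x)=k^2+8k^{1/m}(x-x_k)$ on $[x_k,x_{k+1})$, $k\geq0$. Its values at the
two ends of $I_k$ differ by at most $2k<1/\delta_k$. So we can define a
continuous function $v\geq0$ by replacing $v_0$, on each $I_k$, with a concave
tent of slopes $\pm\delta_k^{-2}$. Then $\int_{I_k}|v-v_0|\leq C$ and
$J\ast v=J\ast v_0+O(1)$. Here and below, the errors are uniform in
$(\delta_k)$.

On $[x_k,x_{k+1})$ we have $v\geq k^2$ and $J\ast v\leq(k+2)^2+o(k)$, so
$\cL[v]\leq4k+o(k)$. A test function touching $v$ from below satisfies
$|\varphi'|^m\geq8k$ at points of $(x_k,x_{k+1})$, and
$|\varphi'|^m=\delta_{k+1}^{-2m}\geq\frac12\delta_{k+1}^{-2m}+8k$ at points of
$I_{k+1}$. At $x_k$, the kernel gives symmetric weights to the four intervals of
indices $k-2,k-1,k,k+1$. The mean index is $k-\frac12$, hence
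$-\cL[v](x_k)=k+o(k)$. Altogether $\cH[v]\geq f-L$ for a suitable $L$, which is
the claim.

For $(ii)$, take $\lambda=L+1$, $\theta=2/\int_{3/4}^1J$ and
$\delta_k=1/(6\lambda\theta^k)$. Let $u$ be the continuous function which
increases linearly from $\lambda\theta^{k-1}$ to $\lambda\theta^k$ on the middle
third of $I_k$, and is constant on the remaining intervals. On that middle third
$|u'|\leq\frac12\delta_k^{-2}$, so $|u'|^m\leq f$ almost everywhere. Given
$x\geq0$, let $k\geq0$ be the least integer with $u(x)\leq\lambda\theta^k$. Then
$x\geq x_k-\frac14$, so $u\geq\lambda\theta^{k+1}$ on $(x+\frac34,x+1)$, and
$\cL[u](x)\geq2\lambda\theta^k-\lambda\theta^k\geq\lambda$. Thus $u$ is a
subsolution of \ep{\lambda}.
\end{proof}

\appendix

\section{Properties of the growth scale}

\begin{lemma}\label{lem:G}
The functions $G_\ell$ are finite and nondecreasing. For $r,\rho\geq0$:

\noindent$(i)$ $G(r+s)\leq mG(r)+\omega(s)$ for all $s\in[0,1)$;

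\noindent$(ii)$ $G(r)\geq m^r$ and $mG(r)\leq G(r+1)\leq CG(r)$;

\noindent$(iii)$ $G_\ell\leq\ell G$, and $G_\ell(r)\leq G(\rho+r+1)$ if
$\ell\leq G(\rho)$;

\noindent$(iv)$ $G(r)\leq C_b\,b^r$ for every $b>m$;

\noindent$(v)$ $m^{-r}G(r)$ is bounded if \eqref{eq:loglog} holds, and tends to
infinity otherwise.
\end{lemma}

\begin{proof}
We call $(s_1,\dots,s_n)$ a chain, $\sum s_k$ its length, and the expression in
\eqref{eq:G} its cost. Appending a step $s$ changes the cost $V$ into
$mV+\omega(s)$. This gives $(i)$ and, with two steps $s=1/2$, the last
inequality in $(ii)$. A chain of length at least $r$ has $n\geq r$ steps, and
removing the last step shortens a chain by less than $1$. This gives the rest
of $(ii)$.

The first part of $(iii)$ is clear. For the second, cut a chain of length at
least $\rho+r+1$ as soon as its length reaches $\rho$. The first piece costs at
least $G(\rho)\geq\ell$ and the second has length at least $r$, so the total
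cost is at least $G_\ell(r)$. For $(iv)$, use $\lceil r/s\rceil$ equal steps
$s\in(0,1)$, where $m^{1/s}\leq b$.

To prove $(v)$, let $e_k(b)\in(0,1)$ be the measure of $\{\omega>b^k\}$, for
$b>1$ and $k\geq1$. Then $\omega(s)\leq b^k$ if and only if $s\leq1-e_k(b)$. For
any $b>1$, condition \eqref{eq:loglog} is equivalent to $\sum_ke_k(b)<\infty$.
If it holds, the steps $s_k=1-e_k(\sqrt m)$ give
$$G\Big(n-\sum_{k\geq1}e_k(\sqrt m)\Big)\leq
m^n\Big(1+\sum_{k\geq1}m^{-k/2}\Big)\quad\text{for all }n,$$
so $G(r)=O(m^r)$.

Conversely, suppose that $G(r)<m^{r+i}$ for all $r\geq0$ and some integer $i$.
Take a chain of length at least $r$ and cost less than $m^{r+i}$. Then
$r\leq n\leq r+i$ and $\omega(s_k)\leq m^{k+i}$, whence
$$\sum_{k=1}^ne_{k+i}(m)\leq\sum_{k=1}^n(1-s_k)\leq n-r\leq i.$$
Letting $r\to\infty$ we obtain \eqref{eq:loglog}. Finally, $m^{-n}G(n)$ is
nondecreasing by $(ii)$, so $m^{-r}G(r)$ tends to infinity if it is unbounded.
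\end{proof}

\section{Comparison results and Perron's method}

The arguments in this section are standard in viscosity theory. We give them in
the form used above. All right-hand sides are continuous.

\begin{lemma}\label{lem:touch}
Suppose that, near $x_0$, $u$ is Lipschitz with $|Du|^m\leq g_1$ almost
everywhere, and $v$ is continuous with $|Dv|^m\geq g_2$ in the viscosity sense.
If $u-v$ has a local maximum at $x_0$, then $g_2(x_0)\leq g_1(x_0)$.
\end{lemma}

\begin{proof}
Let $u_\eps=\rho_\eps\ast u$ be a mollification. By Jensen's inequality,
$|Du_\eps|^m\leq\rho_\eps\ast g_1$. The function $v-u_\eps+|x-x_0|^2$ has local
minima at points $x_\eps\to x_0$, where
$g_2(x_\eps)\leq|Du_\eps(x_\eps)-2(x_\eps-x_0)|^m$. Let $\eps\to0$.
\end{proof}

\begin{theorem}\label{thm:max}
Let $\cH[u]\leq h_1$ and $\cH[v]\geq h_2$ in $\R^N$, and suppose that $u-v$
attains its global maximum at $x_0$. Then $h_2(x_0)\leq h_1(x_0)$. If moreover
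$h_1\leq h_2$ in $\R^N$, then $u-v$ is constant.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:touch}, $h_2(x_0)-h_1(x_0)\leq\cL[u-v](x_0)\leq0$. If
$h_1\leq h_2$, equality holds, and $u-v$ is constant in $B_1(x_0)$. The set of
maximum points is then both open and closed.
\end{proof}

\begin{lemma}\label{lem:convex}
Let $\cH[u]\leq h_1$ in an open set $\Omega$. Then, in $\Omega$:

\noindent$(i)$ if $\cH[v]\leq h_2$ and $0\leq t\leq1$, then
$\cH[(1-t)v+tu]\leq(1-t)h_2+th_1$;

\noindent$(ii)$ if $\cH[v]\geq h_2$ and $t\geq0$, then
$\cH[(1+t)v-tu]\geq(1+t)h_2-th_1$.
\end{lemma}

\begin{proof}
Part $(i)$ holds almost everywhere by convexity. For $(ii)$, let
$(1+t)v-tu-\varphi$ have a local minimum at $x_0\in\Omega$, and set
$U:=(tu+\varphi)/(1+t)$. Then $U-v$ has a local maximum at $x_0$, and
$(1+t)|DU|^m\leq t(h_1+\cL[u])+|D\varphi|^m$ almost everywhere.
Lemma~\ref{lem:touch} gives
$(1+t)(h_2+\cL[v])\leq t(h_1+\cL[u])+|D\varphi|^m$ at $x_0$, as required.
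\end{proof}

\begin{lemma}\label{lem:perron}
Let $c\geq0$ and $h$ be continuous, and let $\underline u\leq\overline u$ be a
subsolution and a supersolution of $c(x)u+\cH[u]=h$ in $\R^N$. Then there is a
solution $u$ with $\underline u\leq u\leq\overline u$. It can be taken
$n$-periodic if $c,h,\underline u,\overline u$ are.
\end{lemma}

\begin{proof}
We follow \cite{Ishii}. Let $\mathcal S$ be the set of subsolutions lying
between $\underline u$ and $\overline u$, and let $u:=\sup\mathcal S$, which is
periodic if the data are. By the equation, the elements of $\mathcal S$ are
locally equi-Lipschitz, so $u$ is locally Lipschitz. Each of them is a
subsolution of the local equation
\begin{equation}\label{eq:local}
 (1+c)v+|Dv|^m=h+J\ast u.
\end{equation}
Hence so is their supremum, which means that $u\in\mathcal S$. Note also that
$\overline u$ is a supersolution of \eqref{eq:local}.

Suppose that a $C^1$ function $\varphi$ touches $u$ from below at $x_0$ and that
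$(1+c)\varphi+|D\varphi|^m<h+J\ast u$ at $x_0$. Then $u(x_0)<\overline u(x_0)$,
since otherwise $\varphi$ would touch $\overline u$ as well. For small
$\rho>0$, let $\tilde u:=\max(u,\varphi+\rho^2-|x-x_0|^2)$ in $B_{2\rho}(x_0)$,
and $\tilde u:=u$ elsewhere. This is a subsolution of \eqref{eq:local} with
$u\leq\tilde u\leq\overline u$. As $J\ast\tilde u\geq J\ast u$, it belongs to
$\mathcal S$, which contradicts $\tilde u(x_0)>u(x_0)$.
\end{proof}

\end{document}
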